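# A short barrier proof of edge convergence for random kernel matrices in the polynomial regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kogan, Nandy and Huang proved that the bulk part of a random kernel matrix with $n\asymp p^\ell$ samples has norm converging to the edge of its limiting spectrum. They also located the extreme eigenvalues of random tensor Gram matrices. Their proofs enumerate multi-labelled graphs. We prove these theorems, under weaker hypotheses, by exposing one sample at a time and following the trace of a resolvent. The proof needs no enumeration, local law or Gaussian comparison.

## 1. Results

Fix an integer $\ell\ge1$, and let $p=p(n)$ satisfy $n/p^\ell\to\gamma\in(0,\infty)$. Let $X_1,\dots,X_n\in\mathbb R^p$ have independent entries, not necessarily identically distributed, with
$$\mathbb EX_{ir}=0,\qquad \mathbb EX_{ir}^2=1,\qquad \sup_{n,i,r}\mathbb E|X_{ir}|^q<\infty\quad\text{for every }q.$$
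Put $N_d=\binom pd$ and $\nu_d=d!/p^d$, and define
$$\phi_d(x)=\Big(\prod_{r\in S}x_r\Big)_{|S|=d}\in\mathbb R^{N_d},\qquad h_d(x,y)=\sqrt{\nu_d}\,\langle\phi_d(x),\phi_d(y)\rangle,\qquad (K_d)_{ij}=\frac{h_d(X_i,X_j)}{\sqrt n}\mathbf 1_{i\ne j}.$$
The multilinear monomials in the entries of $X_i$ are orthonormal.

Let $c=\gamma\,\ell!$, and let $Y$ have the Marchenko–Pastur law with ratio $c$ and mean one. Given $a\in\mathbb R$ and $b\ge0$, let $\mu$ be the free convolution of the law of $a(Y-1)/\sqrt c$ with the semicircle law of variance $b$. It is compactly supported. By additivity of $R$-transforms, $g_\mu(z)=\int(z-y)^{-1}d\mu(y)$ satisfies, for large $|z|$,
$$z=\frac1{g_\mu}+\mathcal R(g_\mu),\qquad \mathcal R(g)=\frac{a^2g}{1-\tau g}+bg,\qquad \tau=a\sqrt c. \tag{1}$$

**Theorem 1.** Let $a_d=a_d(n)$ be real numbers with $|a_d|\le C_07^{-d}$, $a_\ell\to a$ and $\sum_{d>\ell}a_d^2\to b$. Put $K=\sum_{d\ge\ell}a_dK_d$. Almost surely, the empirical spectral distribution of $K$ converges to $\mu$, and
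$$\lambda_{\max}(K)\to\max\operatorname{supp}\mu,\qquad \lambda_{\min}(K)\to\min\operatorname{supp}\mu.$$
In particular, $\|K\|\to\max\{|y|:y\in\operatorname{supp}\mu\}$.

**Theorem 2.** Suppose the entries are uniform signs. Let $F$ be entire and real on $\mathbb R$, with $|F(z)|\le Ae^{\alpha|z|}$ on $\mathbb C$ for some $A,\alpha>0$. Then
$$\Big(n^{-1/2}F\big(\langle X_i,X_j\rangle/\sqrt p\big)\mathbf 1_{i\ne j}\Big)_{i,j}=\sum_{d=0}^pa_dK_d,\qquad a_d\to\hat a_d:=\mathbb E\,F(Z)H_d(Z),$$
where $Z$ is standard normal and $H_d$ is the normalized Hermite polynomial. The conclusions of Theorem 1 hold for $\sum_{d\ge\ell}a_dK_d$, with $a=\hat a_\ell$ and $b=\sum_{d>\ell}\hat a_d^2$.

**Theorem 3.** Fix $d\ge1$, and let $M_d=(np^d)^{-1/2}\big(\langle\phi_d(X_i),\phi_d(X_j)\rangle\big)_{i,j}$. The following hold almost surely.

1. If $d<\ell$, the $N_d$ largest eigenvalues of $M_d$ lie within $2/\sqrt{d!}+o(1)$ of $\sqrt{n/p^d}$. The others vanish.
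2. If $d=\ell$, the largest and the $\min(n,N_d)$-th largest eigenvalues of $M_d-\operatorname{diag}M_d$ converge to $\sqrt\gamma\pm2/\sqrt{d!}$.
3. If $d>\ell$, the extreme eigenvalues of $M_d-\operatorname{diag}M_d$ converge to $\pm2/\sqrt{d!}$.

### Previous work

The limiting distribution is due to Cheng and Singer [CS] for $\ell=1$, and to Lu and Yau [LY] and Dubova, Lu, McKenna and Yau [DLMY] in general. Fan and Montanari [FM] proved norm convergence for $\ell=1$.

For general $\ell$, the edge statements above correspond to Theorems 1.5, 1.7 and 1.2 of Kogan, Nandy and Huang [KNH]. In their Theorem 1.7, we read the growth bound on $\mathbb C$, as their proof by Cauchy's formula does. We also include $d=0$ in the low-degree part and restore a missing square in the definition of $b$.

To my knowledge, [KNH] is the only previous proof. It classifies the edges of multi-labelled cycles, counts the fibres of a map that removes their excess, and compares the result with a Gaussian model whose norm is known. A second enumeration, of non-backtracking walks, handles Theorem 3.

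The simpler bounds of [KRM] lose logarithmic factors. The general edge theorems of [CT] and [FMPW] assume concentration properties that fail for $\phi_d$ when $d\ge2$. For example, take Gaussian entries and let $P$ project onto the monomials containing $x_1$. Then $|P\phi_d(x)|^2/\operatorname{rank}P\approx x_1^2$ does not concentrate.

### What is new

The contribution is the proof. Every sharp edge bound comes from one elementary lemma, Lemma 6, and the outside inputs are four standard inequalities.

The statements also improve slightly. Theorem 1 gives both edges and drops the condition $\mathbb E|X_{ir}|^q\le q^{\beta q}$. In [KNH], the coefficients eventually satisfy $|a_d|\le C\sqrt{d+1}\,e^{-C(\ell)d}$ for an unspecified $C(\ell)$. Since $e^2>7$, we can take $C(\ell)=2$. Theorem 2 allows every $\alpha$.

The barrier method is due to Batson, Spielman and Srivastava [BSS], and was randomized in [SV]. Our "retreat" is a version of the regularity shift of Chafaï and Tikhomirov [CT]. Moving a parameter to cancel the drift of a resolvent trace also appears in [CM]. We apply these ideas to the linearization used in [DLMY], inside a spectral gap. We scale its blocks so that a single trace controls both the samples and the features.

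## 2. Concentration

We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the Euclidean, operator, Frobenius and $L^q$ norms. Matrix inequalities refer to the positive semidefinite order. Throughout, $n$ is large and
$$D=\lfloor\sqrt{\log n}\rfloor.$$

For deterministic $y>0$, write $Y\prec y$, or $Y=O_\prec(y)$, if $\|Y\|_q\le C_{q,\delta}n^\delta y$ for all $q\ge2$ and $\delta>0$. Such bounds are uniform in all indices, and they can be multiplied by Hölder's inequality. They imply $|Y|\le n^\delta y$ *with overwhelming probability* (w.o.p.), meaning outside an event of probability $O(n^{-C})$ for every $C$. Almost sure statements then follow by Borel–Cantelli.

We use the following facts, with $q\ge2$.

**(T1) Hypercontractivity** [MOO, §3]. A multilinear polynomial $f$ of degree at most $d$ in the entries satisfies $\|f\|_q\le C_q^d\|f\|_2$. Here $C_q$ depends also on the moment bounds. By Minkowski's inequality, the same holds for $|f|$ when $f$ is vector-valued. Note that $C_q^{2D}=n^{o(1)}$.

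**(T2) Burkholder's inequality** [B]. Martingale differences in a Euclidean space satisfy $\|\sum_i\xi_i\|_q\le C_q(\sum_i\|\xi_i\|_q^2)^{1/2}$, with $C_q$ independent of the dimension.

**(T3) The $L^q$ Efron–Stein inequality** [BBLM, Theorem 2]. Let $Y$ be a function of independent variables, and obtain $Y^{(r)}$ by resampling the $r$-th. Then $\|Y-\mathbb EY\|_q\le C_q\|(\sum_r|Y-Y^{(r)}|^2)^{1/2}\|_q$.

**(T4) The matrix Freedman inequality** [T, Theorem 1.2]. Consider a symmetric $N\times N$ martingale started at $0$, with increments at most $\Lambda$. The probability that its top eigenvalue is at least $x$ while its predictable quadratic variation is at most $\sigma^2$ is at most $N\exp\big(-\frac{x^2/2}{\sigma^2+\Lambda x/3}\big)$.

**Lemma 4.** Let $X=X_i$, and let $\mathbb E_X$ integrate over $X$ only. Let $f$ be a real vector-valued multilinear polynomial in $X$ of degree at most $D$, with Jacobian $\nabla f$. Let $A=A^{\mathsf T}$ be a real or complex matrix. Both $A$ and the coefficients of $f$ may depend on the other samples. If $\|\nabla f\|\prec y_1$ and $\mathbb E_X|Af|^2\prec y_2^2$, then
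$$f^{\mathsf T}Af-\mathbb E_Xf^{\mathsf T}Af\prec y_1y_2.$$

*Proof.* Resampling coordinate $r$ changes it by some $\delta_r$, and changes $f$ by exactly $\delta_r\partial_rf$. The quadratic form therefore changes by
$$2\delta_r\,\partial_rf^{\mathsf T}Af+\delta_r^2\,\partial_rf^{\mathsf T}A\,\partial_rf.$$
The Euclidean norm of these $p$ changes is at most
$$\max_r(2|\delta_r|+\delta_r^2)\cdot\|\nabla f\|\cdot\big(|Af|+\|A\nabla f\|_F\big).$$
The first factor is $O_\prec(1)$. Orthonormality of monomials gives $\mathbb E_X\|A\nabla f\|_F^2\le D\,\mathbb E_X|Af|^2$, so the last factor is $O_\prec(y_2)$ by (T1). Apply (T3) conditionally on the other samples. ∎

Let $k_{d,i}$ be the $i$-th column of $K_d$, viewed as a function of $X_i$.

**Lemma 5.** For $1\le d\le D$,
$$\sqrt{\nu_d}\,\|\nabla\phi_d(X_i)\|\prec p^{-1/2},\qquad \nu_d|\phi_d(X_i)|^2-1\prec p^{-1/2},\qquad \|\nabla k_{d,i}\|\prec p^{-1/4}.$$

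*Proof.* For a unit vector $e$, Cauchy–Schwarz gives
$$|\nabla\phi_d(x)e|^2\le d\sum_{|S|=d}\sum_{r\in S}e_r^2\prod_{r'\in S\setminus\{r\}}x_{r'}^2\le d\,|\phi_{d-1}(x)|^2.$$
Since $\nu_dN_{d-1}\le d/p$, the first bound follows from (T1). The second follows from Lemma 4 with $A=I$, because $\nu_dN_d=1-O(d^2/p)$.

For the third, put $W=\sqrt{\nu_d}\,\nabla\phi_d(X_i)$ and $w_j=W^{\mathsf T}\phi_d(X_j)$ for $j\ne i$. Given $X_i$, the $w_j$ are independent with covariance $W^{\mathsf T}W$. Its trace is at most $p\|W\|^2\prec1$, so $|w_j|\prec1$ by (T1). By (T2),
$$\|\nabla k_{d,i}\|^2=\Big\|\frac1n\sum_{j\ne i}w_jw_j^{\mathsf T}\Big\|\le\|W\|^2+\Big\|\frac1n\sum_{j\ne i}(w_jw_j^{\mathsf T}-W^{\mathsf T}W)\Big\|_F\prec\frac1p+\frac1{\sqrt n}.$$
This suffices, since $p=O(n)$. ∎

## 3. The barrier lemma

Let $\mathcal F_m=\sigma(X_1,\dots,X_m)$, with conditional expectation $\mathbb E_m$. Let $L_0,\dots,L_n$ be adapted real symmetric matrices, possibly of different sizes. Choose deterministic real numbers $s_0\notin\operatorname{spec}L_0$ and $\omega$.

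Let $I_m$ be the set of real $s$ for which $L_m-s$ is invertible and has as many negative eigenvalues as $L_0-s_0$. It is an open interval, possibly empty, whose finite endpoints are eigenvalues of $L_m$. On $I_m$ put
$$R_m(s)=(L_m-s)^{-1},\qquad U_m(s)=\operatorname{tr}R_m(s)-\omega.$$

We want to keep a point inside the gap $I_m$ as $m$ grows. Concentration is available when $\|R_m\|_F$ is small. Since $U_m'=\|R_m\|_F^2$, whenever that norm is large a small move to the left lowers the potential substantially. Thus we can enforce the needed bound at negligible cost. The threshold will be
$$\rho=n^{-1/2}\log n.$$

**Lemma 6.** Fix $\varepsilon,\delta\in(0,1)$. Let $g=O(1)$ and $u\ge n^{-1/2+\delta}$ be deterministic real numbers, with $U_0(s_0)\le u$. Put
$$J=\{s_0-yg-t:\ 0\le y\le n,\ 0\le t\le\varepsilon nu\}.$$
Call $s$ *good at time $m$* if $s\in I_m\cap J$, $U_m(s)\le(1+\varepsilon)u$ and $\|R_m(s)\|_F\le2\rho$.

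For each $m<n$, let $v=v_{m+1}$ be a multilinear vector function of $X_{m+1}$, of degree at most $D$, with $g(I-\mathbb Evv^{\mathsf T})\ge0$. Assume the following, uniformly in $m$ and $s$.

**(a)** $U_m\ge0$ on $I_m\cap J$.

**(b)** For every $\mathcal F_m$-measurable $s$, w.o.p., if $s$ is good at time $m$ then
$$s\in I_{m+1}\quad\text{and}\quad U_{m+1}(s)\le U_m(s)+g|R_m(s)v|^2+o(u/n).$$

Then, w.o.p., $I_n$ contains a point $s_0-ng-t$ with $0\le t\le\varepsilon nu$.

*Proof.* Starting from $t_0=0$, we construct adapted points $s_m=s_0-mg-t_m\in I_m$ with
$$0\le t_m\le 2u/\rho^2,\qquad V_m:=U_m(s_m)+\rho^2t_m\le(1+\varepsilon/2)u.$$
Note that $2u/\rho^2<\varepsilon nu$. A step has three parts.

*Retreat.* Increase $t$ from $t_m$, moving $s=s_0-mg-t$ to the left, until $\|R_m(s)\|_F\le\rho$. Since $U_m'=\|R_m\|_F^2$, we have $U_m(s)+\rho^2t\le V_m$ during this motion. By (a), it follows that $U_m(s)\ge0$ and $t\le2u/\rho^2$ for as long as $s\in I_m\cap J$. So the motion can reach neither $t=\varepsilon nu$ nor a left endpoint of $I_m$, where $U_m\to-\infty$. It therefore stops at some $t_{m+1}\le2u/\rho^2$.

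*Shift.* From the stopping point $s$, move to $s_{m+1}=s-g$, which is $\mathcal F_m$-measurable. Since $|g|\rho\le1/2$, this point lies in $I_m$. The resolvents $R=R_m(s)$ and $\tilde R=R_m(s_{m+1})$ satisfy
$$\|\tilde R\|_F\le2\rho,\qquad R=\tilde R+g\tilde R^2+g^2R\tilde R^2.$$
Taking traces gives
$$U_m(s_{m+1})+g\|\tilde R\|_F^2+\rho^2t_{m+1}\le V_m+4g^2\rho^3. \tag{2}$$
As $\rho^2=o(u)$, the point $s_{m+1}$ is good at time $m$.

*Expose $X_{m+1}$.* Put $\xi_m=g(|\tilde Rv|^2-\mathbb E_m|\tilde Rv|^2)$. We have $g\,\mathbb E_m|\tilde Rv|^2\le g\|\tilde R\|_F^2$ and $\rho^3=o(u/n)$. Hence (b) and (2) give, w.o.p.,
$$s_{m+1}\in I_{m+1},\qquad V_{m+1}\le V_m+\xi_m+o(u/n). \tag{3}$$

Abandon the construction if (3) fails or if $V_{m+1}>(1+\varepsilon/2)u$, and set all later $\xi_j$ to zero. The $\xi_m$ are martingale differences, and $\xi_m\prec1/n$ by (T1). By (T2), each partial sum is $O_\prec(n^{-1/2})$. So w.o.p. all partial sums are at most $\varepsilon u/4$ and (3) never fails. Summing (3) then shows that the construction is never abandoned. ∎

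## 4. The upper edge

Assume the hypotheses of Theorem 1. Put
$$K'=\sum_{d=\ell}^Da_dK_d,\qquad \theta_d=a_d\sqrt{\nu_d/n}.$$
Then $n\theta_\ell\to\tau$ and $\max_{\ell<d\le D}|n\theta_d|\to0$. Consequently,
$$\sum_{d=\ell}^D\frac{a_d^2\,g}{1-n\theta_dg}\to\mathcal R(g)\quad\text{locally uniformly on }\{g\in\mathbb C:\tau g\ne1\}. \tag{4}$$

**Proposition 7.** If $g>0$, $\tau g<1$ and $\lambda>1/g+\mathcal R(g)$, then $\lambda_{\max}(K')<\lambda$ w.o.p.

*Proof.* **The linearization.** Let $\varphi_i$ be the concatenation of the vectors $\phi_d(X_i)$ over those $\ell\le d\le D$ with $a_d\ne0$. If there are none, the claim is trivial. Let $T$ be diagonal, equal to $\theta_d$ on the block of degree $d$. Thus $K'_{ij}=\varphi_i^{\mathsf T}T\varphi_j$ for $i\ne j$.

Let $\Phi_m$ have rows $\varphi_1^{\mathsf T},\dots,\varphi_m^{\mathsf T}$, and put $\Delta_m=\operatorname{diag}(\varphi_i^{\mathsf T}T\varphi_i)_{i\le m}$. With $\eta=1/(n\log n)$, we apply Lemma 6 to
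$$L_m=\begin{pmatrix}T^{-1}&-\eta^{-1/2}\Phi_m^{\mathsf T}\\-\eta^{-1/2}\Phi_m&\eta^{-1}(\lambda+\Delta_m)\end{pmatrix},\qquad \omega=\operatorname{tr}T,\qquad v=\begin{pmatrix}\varphi_{m+1}\\0\end{pmatrix}.$$
Here $\mathbb Evv^{\mathsf T}\le I$. By continuity, we can choose constants $g'>g$, $u>0$ and $\varepsilon\in(0,1)$ with
$$\tau g'<1,\qquad \mathcal R(g')<u,\qquad (1+2\varepsilon)u\le\lambda-1/g,\qquad \varepsilon u\le g'-g.$$
Take $s_0=ng'$, so that $J\subset[0,ng']$.

For $s\in J$, the numbers $1-s\theta_d$ are positive and bounded away from zero. Hence $T_s=(T^{-1}-s)^{-1}$ has the same signs as $T$, and $T_s-T$ has diagonal entries $s\theta_d^2/(1-s\theta_d)\ge0$. By (4) and $\nu_dN_d\le1$,
$$U_0(s_0)=\operatorname{tr}(T_{s_0}-T)\le\mathcal R(g')+o(1)<u.$$

**Condition (a).** Let $s\in J$. The Schur complement of the first block of $L_m-s$ is $Q/\eta$, where
$$Q=\lambda-\eta s-(K'_{ij})_{i,j\le m}-\Phi_m(T_s-T)\Phi_m^{\mathsf T}. \tag{5}$$
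By additivity of inertia, $s\in I_m$ if and only if $Q>0$. In that case, with $G=Q^{-1}$, block inversion gives
$$R_m(s)=\begin{pmatrix}T+B&\sqrt\eta\,T_s\Phi_m^{\mathsf T}G\\\sqrt\eta\,G\Phi_mT_s&\eta G\end{pmatrix},\qquad B=T_s-T+T_s\Phi_m^{\mathsf T}G\Phi_mT_s\ge0. \tag{6}$$
So $U_m(s)=\operatorname{tr}B+\eta\operatorname{tr}G\ge\operatorname{tr}B\ge0$.

**Condition (b).** Work on the $\mathcal F_m$-measurable event that $s$ is good, and write $\varphi=\varphi_{m+1}$. The matrix $L_{m+1}-s$ is obtained from $L_m-s$ by adding the border $-\eta^{-1/2}v$ and one diagonal entry. The new Schur complement is $\sigma/\eta$, where
$$\sigma=\lambda-\eta s-\varphi^{\mathsf T}B\varphi.$$
If $\sigma>0$, then $s\in I_{m+1}$ and
$$U_{m+1}(s)=U_m(s)+\frac{|R_m(s)v|^2+\eta}{\sigma}.$$
Since $\eta=o(u/n)$, it suffices to show that $\sigma\ge1/g$ w.o.p. We know that $\eta s\to0$ and $\operatorname{tr}B\le(1+\varepsilon)u$. So it is enough to prove
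$$\varphi^{\mathsf T}B\varphi-\operatorname{tr}B\prec p^{-1/4}. \tag{7}$$

We have $\mathbb E_m\varphi^{\mathsf T}B\varphi=\operatorname{tr}B$, and
$$\varphi^{\mathsf T}B\varphi=\sum_d\frac{s\theta_d^2}{1-s\theta_d}|\phi_d(X_{m+1})|^2+f^{\mathsf T}Gf,\qquad f=\Phi_mT_s\varphi.$$
The coefficients in the sum are $O(a_d^2\nu_d)$, so its fluctuation is $O_\prec(p^{-1/2})$ by Lemma 5.

The vector $f$ consists of the first $m$ coordinates of $\sum_da_d(1-s\theta_d)^{-1}k_{d,m+1}$. Hence $\|\nabla f\|\prec p^{-1/4}$ by Lemma 5. The off-diagonal block of (6) gives
$$\mathbb E_m|Gf|^2=\|G\Phi_mT_s\|_F^2\le4\rho^2/\eta=4\log^3n.$$
Lemma 4 now proves (7).

**Conclusion.** By Lemma 6, w.o.p. there is an $s\in I_n\cap J$. For this $s$, (5) gives $\lambda-K'\ge Q>0$. ∎

## 5. Discarding high degrees

The coefficients beyond degree $D$ are smaller than every negative power of $\log n$, so a crude norm bound suffices.

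**Proposition 8.** Almost surely, $\|K-K'\|\to0$.

*Proof.* Since $\mathbb E\|K_d\|_F^2\le n$, the degrees $d>\log^2n$ contribute expected norm $O(\sqrt n\,7^{-\log^2n})$. This is summable in $n$. Now let $D<d\le\log^2n$.

*Entries.* Fix $i\ne j$ and put $y_r=X_{ir}X_{jr}/\sqrt p$. Then $h_d(X_i,X_j)/\sqrt{d!}$ is the coefficient of $z^d$ in $\prod_r(1+zy_r)$. On the circle $|z|^2=d/12$, expanding and using $\mathbb Ey_r=0$ gives
$$\mathbb E|1+zy_r|^{12}\le1+66|z|^2/p+O(|z|^3p^{-3/2})\le e^{6d/p}.$$
By independence, the product has $L^{12}$ norm at most $e^{d/2}$. Cauchy's formula and $d!\le d^d$ yield
$$\|h_d(X_i,X_j)\|_{12}\le\sqrt{d!}\,(12e/d)^{d/2}\le6^d. \tag{8}$$

*Norms.* Put $t=\log^4n$. For adapted vectors $v_i\in\mathbb R^N$ and deterministic $\Lambda>0$, the following holds outside an event of probability $Ne^{-t}$:
$$\max_i|v_i|^2\le\Lambda\ \text{ and }\ \sum_i\mathbb E_{i-1}v_iv_i^{\mathsf T}\le\Lambda\quad\Longrightarrow\quad\sum_iv_iv_i^{\mathsf T}\le(1+t)\Lambda. \tag{9}$$
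This is (T4) for the conditionally centred matrices $v_iv_i^{\mathsf T}\mathbf 1_{|v_i|^2\le\Lambda}$, with $\sigma=\Lambda$ and $x=t\Lambda$. We use it twice. Both times $\log N=O(\log^3n)$, so (9) holds w.o.p.

First take the vectors $\psi_i=\sqrt{\nu_d}\,\phi_d(X_i)$. W.o.p., $|\psi_i|^2\le(|X_i|^2/p)^d\le2^d$ for all $i$. Also $\sum_i\mathbb E\psi_i\psi_i^{\mathsf T}=n\nu_dI\le I$. By (9), the Gram matrix $\Gamma$ of the $\psi_i$ has norm at most $(1+t)2^d$.

Next take $v_i=((K_d)_{ji}\mathbf 1_{j<i})_j\in\mathbb R^n$, the columns of the upper triangle of $K_d$. Each $\mathbb E_{i-1}v_iv_i^{\mathsf T}$ is a principal submatrix of $\Gamma/n$, padded with zeros. Their sum therefore has norm at most $(1+t)2^d$.

Given $X_i$, the terms of $n|v_i|^2=\sum_{j<i}h_d(X_i,X_j)^2$ are independent with mean $|\psi_i|^2$. By (8) and (T2), the deviation of $|v_i|^2$ from its conditional mean has $L^6$ norm $O(36^dn^{-1/2})$. So $|v_i|^2\le2^d+36^d$ with probability $1-O(n^{-3})$. Now (9), with $\Lambda=(1+t)36^d$, gives
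$$\|K_d\|\le2\Big\|\sum_iv_iv_i^{\mathsf T}\Big\|^{1/2}\le2(1+t)6^d.$$

The total failure probability over $i$ and $d$ is $O(n^{-2}\log^2n)$, which is summable. Thus these degrees contribute $O((6/7)^D\log^4n)\to0$ almost surely. ∎

## 6. Proof of Theorem 1

**The limiting distribution.** For identically distributed entries, this is essentially the theorem of [DLMY]. Lemmas 4 and 5 give a short direct proof.

Fix $z$ with sufficiently large imaginary part, and put
$$G=(z-K')^{-1},\qquad g_n=\tfrac1n\operatorname{tr}G,\qquad w_d=\tfrac1n\operatorname{tr}K_dG.$$
Let $G^{(i)}$ be the resolvent with row and column $i$ deleted, padded with zeros. Let $k_i$ be the $i$-th column of $K'$. Block inversion shows that $G-G^{(i)}$ has rank one and that $Ge_i=G_{ii}(e_i+G^{(i)}k_i)$. Hence
$$(K_dG)_{ii}=G_{ii}\,k_{d,i}^{\mathsf T}G^{(i)}k_i. \tag{10}$$

Away from row and column $i$, the matrix $\mathbb E_{X_i}k_ik_{d,i}^{\mathsf T}$ equals
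$$\theta_dK_d+\frac{a_d}n\operatorname{diag}\big(\nu_d|\phi_d(X_j)|^2\big)_j.$$
By (T1), $|k_{d,i}|\prec1$ and $\|K_d\|_F\prec\sqrt n$. So Lemma 5 and the polarized form of Lemma 4 give
$$\begin{aligned}k_{d,i}^{\mathsf T}G^{(i)}k_i&=\theta_d\operatorname{tr}K_dG^{(i)}+\frac{a_d}n\operatorname{tr}G^{(i)}+O_\prec(p^{-1/4})\\&=n\theta_dw_d+a_dg_n+O_\prec(p^{-1/4}).\end{aligned}$$
The second line uses $\theta_d=O(1/n)$ and the fact that $G-G^{(i)}$ has rank one and bounded norm.

Average (10) over $i$. Since $|g_n|\le1/\operatorname{Im}z$ is small, we can solve for $w_d$:
$$w_d=\frac{a_dg_n^2}{1-n\theta_dg_n}+O_\prec(p^{-1/4}).$$
By (4), almost surely,
$$zg_n=1+\sum_{d=\ell}^Da_dw_d=1+g_n\mathcal R(g_n)+o(1).$$
By (1), $g_\mu(z)$ solves this equation without the error. The function $g\mathcal R(g)$ is $1$-Lipschitz near zero and $|z|\ge2$, so $g_n\to g_\mu(z)$. Applying this to a countable dense set of such $z$ proves that the spectral distribution of $K'$ converges to $\mu$ almost surely.

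**The edges.** Let $E=\max\operatorname{supp}\mu$. Weak convergence gives $\liminf\lambda_{\max}(K')\ge E$.

On $(E,\infty)$, the function $g=g_\mu(y)$ is positive and analytic. By (1) and analytic continuation,
$$(y-1/g-bg)(1-\tau g)=a^2g\qquad(y>E).$$
If $a\ne0$, the factor $1-\tau g$ cannot vanish, and it tends to $1$ as $y\to\infty$. If $a=0$, it equals $1$. Thus $\tau g<1$ and $y=1/g+\mathcal R(g)$ for every $y>E$. Proposition 7 now gives $\limsup\lambda_{\max}(K')\le E$ almost surely.

Proposition 8 transfers these conclusions to $K$. Replacing every $a_d$ by $-a_d$ reflects $\mu$ and gives the lower edge. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Put $z_r=X_{ir}X_{jr}$. The function $F(\sum_rz_r/\sqrt p)$ is symmetric on $\{\pm1\}^p$. Its Walsh expansion is therefore $\sum_da_dh_d(X_i,X_j)$, where
$$a_d\sqrt{\nu_d}=\mathbb E\Big[z_1\cdots z_d\,F\Big(\sum_rz_r/\sqrt p\Big)\Big].$$
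Apply $\frac12(f(1)-f(-1))=\frac12\int_{-1}^1f'$ in each of the first $d$ variables. This gives
$$a_d=\mathbb EF^{(d)}(\zeta)/\sqrt{d!},$$
where $\sqrt p\,\zeta$ is a sum of $d$ uniform variables on $[-1,1]$ and $p-d$ uniform signs, all independent.

Cauchy's estimate on a circle of radius $d$ gives $|F^{(d)}(y)|\le Ae^{\alpha(|y|+d)}$. Also $\mathbb Ee^{t|\zeta|}\le2e^{t^2/2}$ for all $t$. Hence, uniformly in $p$,
$$|a_d|\le2Ae^{\alpha^2/2}e^{\alpha d}/\sqrt{d!}\le C_07^{-d}.$$

For fixed $d$, the central limit theorem and uniform integrability give $a_d\to\mathbb EF^{(d)}(Z)/\sqrt{d!}$. This equals $\hat a_d$ by Gaussian integration by parts. Dominated convergence gives $\sum_{d>\ell}a_d^2\to b$, so Theorem 1 applies. ∎

### Proof of Theorem 3

Write $N=N_d$, $\varphi_i=\phi_d(X_i)$ and $S_m=\sum_{i\le m}\varphi_i\varphi_i^{\mathsf T}$. We first show that if $d\le\ell$ and $\lim N/n<1$, then almost surely
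$$\|S_n-(n+N)I\|\le(2+o(1))\sqrt{nN}. \tag{11}$$

Fix $\kappa\in\{1,-1\}$ and $\varepsilon\in(0,1/4]$. Apply Lemma 6 with $L_m=-\kappa S_m$, $\omega=0$, $v=\varphi_{m+1}$ and
$$u=\frac{\sqrt N}{\sqrt n+\kappa\sqrt N},\qquad s_0=-\frac Nu,\qquad g=\frac1{\kappa-(1+2\varepsilon)u}.$$
Here $u\asymp\sqrt{N/n}\ge\sqrt{p/n}$, $g=O(1)$ and $U_0(s_0)=u$. Also $I_m=\{s:L_m-s>0\}$, so (a) holds.

At a good point, put $R=R_m(s)$. Lemmas 4 and 5 give $v^{\mathsf T}Rv-\operatorname{tr}R\prec p^{-1/2}u$. So w.o.p. $0\le v^{\mathsf T}Rv\le(1+2\varepsilon)u$, and this upper bound is less than $1$ when $\kappa=1$. Hence $s\in I_{m+1}$. The Sherman–Morrison formula gives
$$U_{m+1}(s)-U_m(s)=\frac{|Rv|^2}{\kappa-v^{\mathsf T}Rv}\le g|Rv|^2,$$
which is (b). The lemma yields, w.o.p.,
$$\kappa S_n\le N/u+ng+\varepsilon nu=\kappa(n+N)+(2+O(\varepsilon))\sqrt{nN}.$$
This proves (11).

The matrices $M_d$ and $S_n/\sqrt{np^d}$ have the same nonzero eigenvalues. So (11) gives part 1, where $N=o(n)$. Since $M_d-\operatorname{diag}M_d=K_d/\sqrt{d!}$, Theorem 1 gives part 3 and the largest eigenvalue in part 2.

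For the rest of part 2, note that $n/N\to c$. The limiting measure has positive density between $\sqrt\gamma\pm2/\sqrt{d!}$, and an atom of mass $(1-1/c)_+$ to the left. By weak convergence, the $\min(n,N)$-th largest eigenvalue has limit superior at most $\sqrt\gamma-2/\sqrt{d!}$.

If $c\le1$, the matching lower bound is the statement about $\lambda_{\min}$ in Theorem 1. If $c>1$, it follows from (11), because Lemma 5 gives $\|\operatorname{diag}M_d-(N/\sqrt{np^d})I\|\to0$ almost surely. ∎
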